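\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of approximate controllability for nonlinear degenerate parabolic problems with bilinear control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Floridia's theorem that a semilinear, strongly degenerate parabolic equation is approximately controllable between nonnegative states by piecewise static bilinear controls. First, a logarithmic test function shows that the uncontrolled solution becomes positive almost everywhere. Then one short static control multiplies it by the factor needed to approach the target. Well-posedness and the control step both follow from a single energy inequality, so no weighted embeddings, eigenfunctions or linearization are needed. The proof works in any prescribed time, and it extends to every initial state with nonzero positive part.
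\end{abstract}

\section{Introduction}

We consider the control system
\begin{equation}\label{P}
\begin{cases}
u_t-(a(x)u_x)_x=\alpha(t,x)u+f(t,x,u) & \text{in } Q_T:=(0,T)\times(-1,1),\\
a(x)u_x(t,x)|_{x=\pm1}=0 & t\in(0,T),\\
u(0,x)=u_0(x) & x\in(-1,1),
\end{cases}
\end{equation}
where the coefficient $\alpha$ is the control and the diffusivity $a$ vanishes at both endpoints. Floridia \cite{F14} proved that piecewise static controls bring any nonzero $u_0\ge0$ arbitrarily close, in $L^2(-1,1)$, to any target $u_d\ge0$. Our purpose is to give a short and self-contained proof of this theorem.

\subsection{Physical motivations}

The model case is $a(x)=1-x^2$. It comes from the climate models of Budyko \cite{Bu} and Sellers \cite{Se}, in which $u$ is the temperature averaged along a parallel and $x$ is the sine of the latitude. The two points of degeneracy are the poles. See \cite[Section 1.1]{F14} for details.

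\subsection{Mathematical motivations, contents and structure}

Khapalov \cite{K02} obtained nonnegative controllability for uniformly parabolic equations, and Cannarsa and Floridia \cite{CF} treated \eqref{P} with $f=0$. The proof in \cite{F14} follows Khapalov's scheme. The state is made small, then aligned with the ground state of a singular Sturm--Liouville operator, and finally amplified. At each stage it is compared with the solution of a linear problem. This requires superlinearity of $f$, a long time, and embedding theorems for weighted Sobolev spaces.

A second approach, due to Khapalov \cite{K03}, applies a control $\varphi(x)/\tau$ for a short time $\tau$, which approximately multiplies the state by $e^{\varphi}$; see also \cite{CFK,FNT,Ou}. The work closest to ours is Floridia's later paper \cite{F20}, with its multidimensional companion \cite{F21}. In \cite{F20} the controllability of \eqref{P} is stated for every time and with two static pieces, and weakly degenerate problems are included. That paper still relies on the weighted embeddings and the higher order a priori estimates of \cite{F14}, and it reaches a prescribed time by an iteration.

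Multiplication cannot create mass where $u_0$ vanishes (see Remark \ref{zeros}). We therefore let the system evolve freely and act only just before the final time. The proof has three ingredients.
\begin{itemize}
\item An $L^2$ estimate for the positive part of a difference (Lemma \ref{energy}). It gives comparison and stability. With a standard truncation it also gives existence, without any embedding theorem.
\item Strict positivity of the free solution $y$ (Lemma \ref{positive}). The functions $\log(1+ky)/\log k$ tend to the indicator of $\{y>0\}$, while their $x$-derivatives tend to zero.
\item The short-time limit (Lemma \ref{pulse}). We insert an explicit smooth function into the equation and apply Lemma \ref{energy}. No bound on $(au_x)_x$ or on $f(t,x,u)$ along the controlled solution is needed.
\end{itemize}

Each of these devices has precedents. Logarithmic estimates for parabolic equations go back at least to Moser \cite{Mo}, and Lemma \ref{positive} is a parabolic variant of the proof of the strong maximum principle by Brezis and Ponce \cite{BP}. Fern\'andez and Khapalov \cite{FK} use the classical strong maximum principle to divide by the state when constructing multiplicative controls for the heat equation. Duca, Pozzoli and Urbani \cite{DPU} prove a short-time limit on the torus by comparison with a smoothed exponential trajectory. Our contribution is to combine these ideas so that the degeneracy and the growth of $f$ need no separate analysis.

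Section 2 states the results. Section 3 proves well-posedness, quoting only the textbook existence theorem for globally Lipschitz equations. Section 4 proves controllability. The Appendix justifies integration by parts. No result of \cite{F14} or \cite{F20} is used.

\section{Problem formulation and main results}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(-1,1)$, and $\|\cdot\|_\infty$ for the essential supremum norm. We set $u(t)=u(t,\cdot)$ and $u^+=\max\{u,0\}$.

\subsection{Problem formulation}

Fix any $T>0$. We assume throughout:
\begin{enumerate}
\item[(A.1)] $u_0\in L^2(-1,1)$.
\item[(A.2)] $\alpha\in L^\infty(Q_T)$.
\item[(A.3)] $f:Q_T\times\R\to\R$ is measurable in $(t,x)$ and $f(t,x,0)=0$. There are a constant $\nu\ge0$ and, for each $R>0$, a constant $L_R\ge0$ such that, for a.e.\ $(t,x)$,
\[
-L_R(\xi-\eta)\le f(t,x,\xi)-f(t,x,\eta)\le\nu(\xi-\eta)\qquad\text{if } -R\le\eta\le\xi\le R.
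\]
\item[(A.4)] $a\in C^1([-1,1])$, $a>0$ in $(-1,1)$, and $a(\pm1)=0$.
\end{enumerate}

\begin{rem}
These hypotheses are weaker than those of \cite{F14}. There one has $|f|\le\gamma_0|u|^\vartheta$ and $-\nu(1+|u|^{\vartheta-1})\le f_u\le\nu$ with $1<\vartheta<3$. So (A.3) holds with $L_R=\nu(1+2R^{\vartheta-1})$, a value which also covers the variant in \cite[Remark 2.2]{F14}. We do not need the conditions imposed there on $f_t$ and on the integrability of $x\mapsto\int_0^x ds/a(s)$.
\end{rem}

\subsection{Main results}

\begin{defn}
A control $\alpha\in L^\infty(Q_T)$ is \emph{piecewise static} if $[0,T]$ can be divided into finitely many intervals on each of which $\alpha$ depends only on $x$.
\end{defn}

Solutions are strong solutions in the sense of \cite{F14}; see Definition \ref{sol} below.

\begin{thm}\label{T1}
Let $u_0,u_d\in L^2(-1,1)$ be nonnegative, with $u_0\ne0$, and let $\varepsilon>0$. There are $\varphi\in C^\infty([-1,1])$ and $\tau\in(0,T)$ such that the strong solution $u$ of \eqref{P} with the piecewise static control
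\begin{equation}\label{control}
\alpha(t,x)=
\begin{cases}
0 & 0\le t\le T-\tau,\\
\varphi(x)/\tau & T-\tau<t\le T
\end{cases}
\end{equation}
satisfies $\|u(T)-u_d\|<\varepsilon$. Moreover, $u\ge0$ a.e.\ in $Q_T$.
\end{thm}

One more static piece handles initial states that change sign.

\begin{thm}\label{T2}
Let $u_0,u_d\in L^2(-1,1)$, with $u_0^+\ne0$ and $u_d\ge0$, and let $\varepsilon>0$. There is a piecewise static control, with three pieces, for which the strong solution of \eqref{P} satisfies $\|u(T)-u_d\|<\varepsilon$.
\end{thm}

Theorem \ref{T1} contains \cite[Theorem 2.1]{F14}. Theorem \ref{T2} contains \cite[Theorem 2.2]{F14}, because the hypotheses $u_d\ge0$ and $\langle u_0,u_d\rangle>0$ made there imply $u_0^+\neq0$.

\section{Well-posedness}

\subsection{Function spaces and solutions}

We use the Hilbert spaces
\begin{align*}
H^1_a&=\{u\in L^2(-1,1): u \text{ is locally absolutely continuous and } \sqrt a\,u_x\in L^2(-1,1)\},\\
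H^2_a&=\{u\in H^1_a: au_x\in H^1(-1,1)\},
\end{align*}
with their natural norms, and the spaces
\begin{align*}
\cB(Q_T)&=C([0,T];L^2(-1,1))\cap L^2(0,T;H^1_a),\\
\cH(Q_T)&=H^1(0,T;L^2(-1,1))\cap L^2(0,T;H^2_a)\cap C([0,T];H^1_a).
\end{align*}
The space $\cB(Q_T)$ is complete for the norm given by
\[
\|u\|_{\cB}^2=\sup_{0\le t\le T}\|u(t)\|^2+2\int_0^T\|\sqrt a\,u_x(t)\|^2\,dt.
\]
Since $a\in C^1([-1,1])$, every smooth function on $\overline{Q_T}$ belongs to $\cH(Q_T)$.

If $u\in H^2_a$, then $au_x$ vanishes at $\pm1$, and
\begin{equation}\label{green}
\langle(au_x)_x,v\rangle=-\int_{-1}^1au_xv_x\,dx\qquad\text{for all } v\in H^1_a.
\end{equation}
The operator $u\mapsto(au_x)_x$ with domain $H^2_a$ is self-adjoint and nonpositive, with form domain $H^1_a$. These known facts are proved in the Appendix. In particular, the boundary condition in \eqref{P} holds for every element of $\cH(Q_T)$. For $v\in\cH(Q_T)$ we put
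\[
Pv=v_t-(av_x)_x-\alpha v-f(t,x,v).
\]

\begin{defn}\label{sol}
A \emph{strict solution} is a function $u\in\cH(Q_T)$ with $Pu=0$ a.e. A \emph{strong solution} of \eqref{P} is a limit $u$ in $\cB(Q_T)$ of strict solutions, such that $u(0)=u_0$.
\end{defn}

The definitions and results of this section apply equally on any subinterval of $[0,T]$, with $T$ replaced by its length. The restriction of a strong solution to a subinterval is a strong solution there.

We quote the following classical result. The contraction principle gives a mild solution \cite[Section 6.1]{Pa}, and maximal $L^2$ regularity for the linear equation \cite{BDDM} puts it in the stated class.

\begin{prop}\label{classical}
Let $A$ be a nonpositive self-adjoint operator in a separable Hilbert space $X$, with form domain $V$. Let $F:(0,T)\times X\to X$ be measurable in $t$ and globally Lipschitz in the second variable, uniformly in $t$, with $F(t,0)=0$. For each $u_0\in V$, the problem $u'=Au+F(t,u)$, $u(0)=u_0$, has a solution in $H^1(0,T;X)\cap L^2(0,T;D(A))\cap C([0,T];V)$.
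\end{prop}

\subsection{An energy inequality}

Set $K=\|\alpha\|_\infty+\nu+1$.

\begin{lem}\label{energy}
Let $u,v\in\cH(Q_T)$.
\begin{enumerate}
\item[(i)] If $Pu\le Pv$ and $u(0)\le v(0)$, then $u(t)\le v(t)$ for all $t\in[0,T]$.
\item[(ii)] If $|Pu-Pv|\le r$ for a constant $r\ge0$, then
\[
\|u-v\|_{\cB}\le2e^{KT}\big(\|u(0)-v(0)\|+r\sqrt T\big).
\]
\end{enumerate}
Either or both of $u,v$ may instead be a strong solution, whose image under $P$ is then read as $0$.
\end{lem}

\begin{proof}
Suppose that $Pu-Pv\le r$, and put $w=u-v$ and $z=w^+$. By the upper bound in (A.3),
\[
\big(w_t-(aw_x)_x\big)z\le(\|\alpha\|_\infty+\nu)z^2+rz\le Kz^2+r^2/4\qquad\text{a.e. in }Q_T.
\]
Integrating in $x$ and using \eqref{green}, we get $\frac{d}{dt}\|z\|^2+2\|\sqrt a\,z_x\|^2\le2K\|z\|^2+r^2$. By Gronwall's lemma,
\begin{equation}\label{gronwall}
\|z(t)\|^2+2\int_0^t\|\sqrt a\,z_x\|^2\,ds\le e^{2KT}\big(\|z(0)\|^2+r^2T\big),\qquad 0\le t\le T.
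\end{equation}
The case $r=0$ gives (i). Adding \eqref{gronwall} to the same inequality for $(v-u)^+$ gives (ii). Finally, (ii) and the bound for $\|z(t)\|$ in \eqref{gronwall} are preserved under limits in $\cB(Q_T)$. This proves the last assertion.
\end{proof}

\subsection{Existence and uniqueness of solutions}

\begin{prop}\label{wp}
Problem \eqref{P} has a unique strong solution $u$, and $u\ge0$ if $u_0\ge0$. If $u_0\in H^1_a$ is bounded, then $u$ is a bounded strict solution.
\end{prop}

\begin{proof}
Uniqueness and nonnegativity follow from Lemma \ref{energy}, since $0$ is a solution.

Let $u_0\in H^1_a$ with $|u_0|\le M$, where $M>0$. Put $m(t)=Me^{Kt}$ and $R=m(T)$. Replace $f(t,x,\xi)$ by $f(t,x,\max\{-R,\min\{\xi,R\}\})$, which is globally Lipschitz in $\xi$ and satisfies (A.3) with the same $\nu$. Proposition \ref{classical} gives a strict solution $u$ of the modified problem. For that problem $P(-m)\le0\le Pm$, because $K\ge\|\alpha\|_\infty+\nu$. Hence $|u|\le m\le R$ by Lemma \ref{energy}(i), and $u$ solves the original problem.

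For $u_0\in L^2(-1,1)$, take initial states in $C^\infty([-1,1])$ converging to $u_0$. By Lemma \ref{energy}(ii), their strict solutions form a Cauchy sequence in $\cB(Q_T)$. Its limit is a strong solution.
\end{proof}

\section{Controllability}

\subsection{Three lemmas}

The first lemma concerns the system without control.

\begin{lem}\label{positive}
Let $u_0\ge0$, $u_0\ne0$, and let $y$ be the strong solution of \eqref{P} with $\alpha=0$. Then $y(T)>0$ a.e.\ in $(-1,1)$.
\end{lem}

\begin{proof}
Since $y\in\cB(Q_T)$ and $y(0)\neq0$, there is $t_0\in(0,T)$ with $y(t_0)\in H^1_a\setminus\{0\}$. On $[t_0,T]$, Lemma \ref{energy}(i) bounds $y$ from below by the solution starting from $\min\{y(t_0),1\}$. That solution is strict, bounded and nonnegative by Proposition \ref{wp}. So we may assume that $y$ itself is a strict solution with $0\le y\le R$.

For $k\ge2$ let $\ell_k=\log(1+ky)$. Multiply the equation by $k/(1+ky)$, which belongs to $H^1_a$ at each time. By \eqref{green} and the bound $f(t,x,y)\ge-L_Ry$,
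\[
\frac{d}{dt}\int_{-1}^1\ell_k\,dx=\int_{-1}^1\frac{ak^2y_x^2}{(1+ky)^2}\,dx+\int_{-1}^1\frac{kf(t,x,y)}{1+ky}\,dx\ge\|\sqrt a\,(\ell_k)_x\|^2-2L_R.
\]
Thus, for $0\le t_1\le t_2\le T$,
\begin{equation}\label{log}
\int_{-1}^1\ell_k(t_1)\,dx+\int_{t_1}^{t_2}\|\sqrt a\,(\ell_k)_x\|^2\,dt\le\int_{-1}^1\ell_k(t_2)\,dx+2L_RT.
\end{equation}
The functions $\chi_k=\ell_k/\log k$ are nonnegative and uniformly bounded. As $k\to\infty$, they converge pointwise to the indicator $\chi$ of $\{y>0\}$. Let $\mu(t)=\int_{-1}^1\chi(t,x)\,dx$.

Dividing \eqref{log} by $\log k$ and letting $k\to\infty$, we find that $\mu$ is nondecreasing. In particular, $\mu(t)\ge\mu(0)>0$ for all $t$.

Dividing \eqref{log} by $(\log k)^2$, we find that $\sqrt a\,(\chi_k)_x\to0$ in $L^2(Q_T)$. Since $a$ is bounded away from zero on compact subsets of $(-1,1)$, it follows that $\chi_x=0$ in the sense of distributions in $Q_T$. So, for a.e.\ $t$, the function $\chi(t,\cdot)$ is a.e.\ constant, and the constant is $1$ because $\mu(t)>0$. For such a $t$ we get $\mu(T)\ge\mu(t)=2$.
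\end{proof}

The second lemma describes the effect of a large control over a short time.

\begin{lem}\label{pulse}
Let $\varphi\in C^\infty([-1,1])$ and $g\in L^2(-1,1)$. For each small $\tau>0$, let $u_\tau$ be a strong solution with control $\varphi/\tau$ on an interval $[s_\tau,s_\tau+\tau]\subset[0,T]$. If $u_\tau(s_\tau)\to g$ in $L^2(-1,1)$ as $\tau\to0$, then $u_\tau(s_\tau+\tau)\to e^\varphi g$ in $L^2(-1,1)$.
\end{lem}

\begin{proof}
Fix $p\in C^\infty([-1,1])$ and set
\[
v(t,x)=e^{(t-s_\tau)\varphi(x)/\tau}\,p(x),\qquad s_\tau\le t\le s_\tau+\tau.
\]
Then $v_t=(\varphi/\tau)v$, so $Pv=-(av_x)_x-f(t,x,v)$. Since $0\le(t-s_\tau)/\tau\le1$, the functions $v$, $v_x$ and $v_{xx}$ are bounded independently of $\tau$. By (A.3) and (A.4), $|Pv|\le r$ for a constant $r$ independent of $\tau$. Lemma \ref{energy}(ii), on an interval of length $\tau$, gives
\[
\|u_\tau(s_\tau+\tau)-e^\varphi p\|\le2e^{\|\varphi\|_\infty+(\nu+1)\tau}\big(\|u_\tau(s_\tau)-p\|+r\sqrt\tau\big).
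\]
Therefore
\[
\limsup_{\tau\to0}\|u_\tau(s_\tau+\tau)-e^\varphi g\|\le3e^{\|\varphi\|_\infty}\|g-p\|.
\]
The left side does not depend on $p$, and $\|g-p\|$ can be made arbitrarily small.
\end{proof}

The third lemma shows that smooth exponents suffice.

\begin{lem}\label{dense}
Let $g\in L^2(-1,1)$, let $h\ge0$ be measurable with $hg\in L^2(-1,1)$, and let $\delta>0$. Then $\|e^\varphi g-hg\|<\delta$ for some $\varphi\in C^\infty([-1,1])$.
\end{lem}

\begin{proof}
The functions $h_n=\min\{n,\max\{h,1/n\}\}$ tend to $h$ and satisfy $0<h_n\le h+1$. So $h_ng\to hg$ in $L^2$ by dominated convergence. For fixed $n$, mollifying the bounded function $\log h_n$ gives uniformly bounded smooth functions $\varphi_j\to\log h_n$ a.e. Then $e^{\varphi_j}g\to h_ng$ in $L^2$, again by dominated convergence.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T1}]
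\textbf{Step 1: choice of $\varphi$.} Let $y$ be the solution of \eqref{P} with $\alpha=0$. By Lemma \ref{positive}, $y(T)>0$ a.e. Lemma \ref{dense}, with $g=y(T)$ and $h=u_d/y(T)$, gives $\varphi\in C^\infty([-1,1])$ such that
\[
\|e^\varphi y(T)-u_d\|<\varepsilon.
\]

\textbf{Step 2: choice of $\tau$.} Let $u_\tau$ be the solution of \eqref{P} with the control \eqref{control}. By Proposition \ref{wp}, it is nonnegative and coincides with $y$ on $[0,T-\tau]$. Hence $u_\tau(T-\tau)\to y(T)$ as $\tau\to0$, and Lemma \ref{pulse} gives $u_\tau(T)\to e^\varphi y(T)$. So $\|u_\tau(T)-u_d\|<\varepsilon$ for all small $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Theorem \ref{T1}, applied to $u_0^+$, gives a control $\bar\alpha$ of the form \eqref{control} and a solution $\bar u$ with $\bar u(0)=u_0^+$ and $\|\bar u(T)-u_d\|<\varepsilon/2$. Put $C=2e^{(\|\bar\alpha\|_\infty+\nu+1)T}$. By Lemma \ref{dense}, with $g=u_0$ and $h$ the indicator of $\{u_0>0\}$, there is $\psi\in C^\infty([-1,1])$ such that
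\[
C\,\|e^\psi u_0-u_0^+\|<\varepsilon/2.
\]
For small $\sigma>0$, let $u_\sigma$ be the solution starting from $u_0$ whose control is $\psi/\sigma$ on $[0,\sigma]$ and $\bar\alpha$ on $(\sigma,T]$. Lemma \ref{energy}(ii) on $[\sigma,T]$ and Lemma \ref{pulse} on $[0,\sigma]$ give
\[
\|u_\sigma(T)-\bar u(T)\|\le C\,\|u_\sigma(\sigma)-\bar u(\sigma)\|\longrightarrow C\,\|e^\psi u_0-u_0^+\|\qquad\text{as }\sigma\to0.
\]
So $\|u_\sigma(T)-u_d\|<\varepsilon$ for all small $\sigma$.
\end{proof}

\begin{rem}
The condition $u_0^+\ne0$ is necessary when $u_d\ne0$. If $u_0\le0$, Lemma \ref{energy}(i) gives $u(T)\le0$ for every control, and then $\|u(T)-u_d\|\ge\|u_d\|$.
\end{rem}

\begin{rem}\label{zeros}
One cannot avoid Lemma \ref{positive} simply by replacing $u_0$ with a positive approximation $p$, because the control amplifies the error. The argument in \cite[Section 3]{F21}, which is modelled on \cite{F20}, starts from positive functions $p,q$ and a constant $M$ such that
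\[
q\le Mp,\qquad\|q-u_d\|<\varepsilon/4,\qquad M\|p-u_0\|<\varepsilon/16.
\]
On $Z=\{u_0=0\}$ these conditions give $\|u_d\|_{L^2(Z)}<\varepsilon/4+M\|p\|_{L^2(Z)}<\varepsilon$. They can therefore be met for every $\varepsilon$ only if $u_d=0$ a.e.\ on $Z$. Lemma \ref{positive} is the step that removes this restriction.
\end{rem}

\appendix
\section{Integration by parts}

For completeness we prove the facts about $H^2_a$ stated in Section 3.1; see also \cite{CMP,CMV}.

Let $u\in H^2_a$ and $v\in H^1_a$, and put $q=au_x\in H^1(-1,1)$. By (A.4), $a(x)\le c(1-|x|)$ for some $c>0$. Since $q$ is continuous on $[-1,1]$ and $q^2/a=au_x^2$ is integrable, we must have $q(\pm1)=0$. The Cauchy--Schwarz inequality then gives $|q(x)|\le\|q_x\|\sqrt{1-|x|}$.

The derivative $(qv)_x=q_xv+au_xv_x$ is integrable, so $qv$ has limits at $\pm1$. If one of them were nonzero, then $v^2\ge c'/(1-|x|)$ near that endpoint for some $c'>0$, contradicting $v\in L^2(-1,1)$. So both limits vanish, which proves \eqref{green}.

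The form $\int_{-1}^1au_xv_x\,dx$ on $H^1_a$ is densely defined, closed, symmetric and nonnegative. Let $-A$ be the associated self-adjoint operator. By \eqref{green}, $H^2_a\subset D(A)$ and $Au=(au_x)_x$ on $H^2_a$. Conversely, if $u\in D(A)$, testing with $C_c^\infty(-1,1)$ gives $(au_x)_x=Au\in L^2(-1,1)$, so $u\in H^2_a$.

\end{document}
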